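\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[General solution of the multidimensional Toda system]
{General solution of the non-autonomous multidimensional Toda system and two-sided multiple interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the general solution of the non-autonomous multidimensional Toda system, the reduction of Hirota's discrete Kadomtsev--Petviashvili equations which arises in multiple interpolation. We extend the system to unknowns and nodes in an arbitrary associative ring, and we prove that every solution with invertible values is given on the whole lattice by finite quasideterminants of a two-sided interpolation problem. In the commutative case we construct a set of free initial values. The $\tau$-function is a Laurent polynomial in these values, and its degree grows at most quadratically.
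\end{abstract}
\maketitle

\section{Introduction}
Many discrete integrable equations were first met as recurrences between the determinants of approximation theory. Such determinants give special solutions, and one may ask how far these are from the general one. We answer this question for the non-autonomous multidimensional Toda system introduced by Doliwa~\cite{Dol-int}.

\subsection{Approximation, interpolation and integrability}
The determinants of the Hermite--Pad\'e problem satisfy Hirota's discrete Kadomtsev--Petviashvili (KP) system~\cite{Hirota} together with a constraint found by Paszkowski~\cite{Paszkowski}. The resulting multidimensional Toda system was studied in~\cite{ADMV,DS,Dol-MOP}. In~\cite{Dol-int} approximation at one point was replaced by interpolation at a sequence of nodes. This gave a non-autonomous system, which in dimension two is the discrete-time Toda lattice with variable shifts~\cite{SZ,KM}, and a family of its determinant solutions. Non-commutative versions of the \emph{autonomous} system, based on Nimmo's equations~\cite{Nimmo}, were given in~\cite{Dol-NCHP,Dol-NCMOP}. The approximation-theoretic solutions in these works live on a part of the lattice with a boundary, beyond which the $\tau$-function vanishes.

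More is known in dimension two. The general solution of the autonomous Toda equations can be written in terms of Hankel determinants~\cite{KMNOY}, and in continuous time their entries come from formal solutions of the linear problem~\cite{KMO}. The autonomous discrete Toda equation has the Laurent property~\cite{FZ,KMT}, like other three-term reductions of the Hirota equation~\cite{Mase}. In higher dimensions the system is overdetermined and its constraint has more than three terms, so these results do not apply.

\subsection{The two-sided interpolation problem and formulation of the main results}
We enlarge the problem of~\cite{Dol-int} in two ways. Nodes with non-positive indices are admitted as poles, and the degree conditions are imposed after multiplication by a matrix series at infinity. In every dimension $m\geq2$ we obtain the following results.
\begin{itemize}
\item The system has a version over any associative ring, in which the nodes need not commute with each other or with the unknowns (Proposition~\ref{prop:direct}).
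\item All its solutions with invertible values come from the enlarged problem and are given by finite quasideterminants. The nodes are arbitrary and may repeat (Theorem~\ref{th:general}).
\item In the commutative case there is an explicit set of free initial values, in which the $\tau$-function is a Laurent polynomial (Theorem~\ref{th:Laurent}) of at most quadratically growing degree (Proposition~\ref{prop:degree}).
\item The auxiliary $\tau$-function of~\cite{Dol-int} defines an action of the symmetric group on solutions (Corollary~\ref{cor:Weyl}).
\end{itemize}
To our knowledge, for $m\geq3$ the second and third results are new even in the commutative autonomous case. The construction of a non-commutative version and of more general solutions was posed as an open problem in~\cite{Dol-int}.

Several of our tools are known. We describe solutions by subspaces of a space of Laurent series, following Sato~\cite{Sato}. The module bases we use go back to Mahler~\cite{Mahler}. Their recurrence, and the description of interpolation conditions by a triangular matrix, appear for commuting polynomial data in the work of Beckermann and Labahn~\cite{BL}. The proof of Proposition~\ref{prop:direct} adapts the uniqueness arguments of~\cite{Mahler,Dol-int,Dol-NCHP}.

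The paper is organized as follows. We recall the system below. Section~\ref{sec:problem} formulates and solves the interpolation problem, and Section~\ref{sec:DE} derives the difference equations. In Section~\ref{sec:general} we prove the converse. Section~\ref{sec:IVP} treats the initial value problem, and Section~\ref{sec:2D} the case $m=2$.

\subsection{The non-autonomous multidimensional Toda system}
Let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$, and call $|n|=n_1+\dots+n_m$ the \emph{level} of $n\in\ZZ^m$. Our $n$ is the variable of~\cite{Dol-int} increased by $(1,\dots,1)$. Given nodes $(x_s)_{s\in\ZZ}$ in a field $\Bbbk$, the system for a nowhere vanishing function $\tau\colon\ZZ^m\to\Bbbk$ reads
\begin{gather}
\tau(n+e_i)\tau(n+e_j+e_k)-\tau(n+e_j)\tau(n+e_i+e_k)+\tau(n+e_k)\tau(n+e_i+e_j)=0, \label{eq:H}\\
\frac{S(n+e_j)}{\tau(n+e_j)^2}-\frac{S(n+e_i)}{\tau(n+e_i)^2}
=(x_{|n|+2}-x_{|n|+1})\frac{\tau(n)\tau(n+e_i+e_j)}{\tau(n+e_i)\tau(n+e_j)}, \label{eq:T}
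\end{gather}
where $i<j<k$ in the first equation, $i<j$ in the second, and
\[
S(n)=\sum_{k=1}^m\tau(n+e_k)\tau(n-e_k).
\]
By the \emph{polynomial form} of the system we mean the same equations with denominators cleared. In~\cite{Dol-int} equation~\eqref{eq:T} is made bilinear by the substitution $S(n)=(x_{|n|+1}-x_{|n|})\tilde\tau(n)\tau(n)$. When all nodes coincide, it says that $S/\tau^2$ depends on the level only, and the choice $S=\tau^2$ gives the autonomous system. We will use the elementary rational-valued solution
\begin{equation}\label{eq:seed}
\tau(n)=\prod_{i<j}(j-i)^{n_in_j},\qquad x_s=0,
\end{equation}
for which $S=m\tau^2$.

\section{Two-sided multiple interpolation problem and its solution}\label{sec:problem}
Let $\cA$ be an associative ring with unit, let $x_s\in\cA$, and let the variable $x$ commute with $\cA$. Consider the space of columns $\cH=\cA((x^{-1}))^m$, with scalars acting on the right. For $w\in\cH$ denote by $c_{k,j}(w)$ the coefficient of $x^j$ in the $k$th component, and put
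\[
\cH(n)=\{w\in\cH : c_{k,j}(w)=0 \text{ for all } k \text{ and } j\geq n_k\},\qquad
x^n=\operatorname{diag}(x^{n_1},\dots,x^{n_m}).
\]
Let $\Gamma$ be the group of $m\times m$ matrix series $I+O(x^{-1})$, and $\Gamma_0$ its diagonal subgroup. The group $\Gamma$ preserves $\cH(0)$, while $\Gamma_0$ preserves every $\cH(n)$.

\begin{Def}
An \emph{interpolation flag} is a chain $(W_s)_{s\in\ZZ}$ of right $\cA[x]$-submodules of $\cH$, together with surjective right $\cA$-linear maps $\lambda_s\colon W_{s-1}\to\cA$ such that
\[
\ker\lambda_s=W_s,\qquad \lambda_s(wx)=x_s\lambda_s(w).
\]
An index $n$ is \emph{normal} if $\cH=W_{|n|}\oplus\cH(n)$, and the flag is \emph{perfect} if all indices are normal. The \emph{interpolation problem of index $n$} is to find
\[
\psi(n)\in W_{|n|-1}\cap\cH(n)\qquad\text{with}\qquad \lambda_{|n|}(\psi(n))=1 .
\]
We denote its leading coefficients by $r_k(n)=c_{k,n_k-1}(\psi(n))$.
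\end{Def}
The definitions and results of this Section apply also to finite segments of a flag.

\begin{Prop}\label{prop:Mahler}
Let $n$ be normal and $s=|n|$. Then $\psi(n)$ exists and is unique, and $W_{s-1}\cap\cH(n)=\psi(n)\cA$. There is a unique matrix $\Phi(n)\in x^n\Gamma$ whose columns $\varphi_k(n)$ lie in $W_s$. It satisfies $W_s=\Phi(n)\cA[x]^m$ and
\begin{equation}\label{eq:psi-phi}
\psi(n)(x-x_s)=\sum_k\varphi_k(n)r_k(n).
\end{equation}
If $n+e_k$ is normal as well, then $r_k(n+e_k)$ is invertible and
\begin{equation}\label{eq:phi-psi}
\psi(n+e_k)=\varphi_k(n)r_k(n+e_k),\qquad \lambda_{s+1}(\varphi_k(n))=r_k(n+e_k)^{-1}.
\end{equation}
\end{Prop}
\begin{proof}
By normality $\lambda_s$ maps $W_{s-1}\cap\cH(n)$ bijectively onto $\cA$, which gives $\psi(n)$. The column $\varphi_k(n)$ is the $W_s$-component of $e_kx^{n_k}$. Multiplying $\cH=\cA[x]^m\oplus\cH(0)$ by $\Phi(n)$ we get $\cH=\Phi(n)\cA[x]^m\oplus\cH(n)$, hence $\Phi(n)\cA[x]^m=W_s$. The difference of the two sides of~\eqref{eq:psi-phi} lies in $W_s\cap\cH(n)=0$. Finally, both $\varphi_k(n)$ and $\psi(n+e_k)$ are free generators of $W_s\cap\cH(n+e_k)$, and \eqref{eq:phi-psi} follows by applying $c_{k,n_k}$ and $\lambda_{s+1}$.
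\end{proof}

Flags can be described by coordinates. The \emph{interpolation data} consist of
\begin{itemize}
\item a series $G=\sum_{d\geq0}G_dx^{-d}\in\Gamma$;
\item rows $f_s\in\cA^m$, $s\geq1$, which form a matrix $F$, and columns $g_s\in\cA^m$, $s\leq0$;
\item lower triangular matrices $X_+=(X_{st})_{s,t\geq1}$ and $X_-=(X_{st})_{s,t\leq0}$ with $X_{ss}=x_s$.
\end{itemize}
Put $W_0=G\cA[x]^m$. Define functionals $\lambda_s$, $s\geq1$, on $W_0$, and vectors $b_s\in\cH(0)$, $s\leq0$, by
\begin{equation}\label{eq:data}
\lambda_s\Bigl(G\sum_jY_jx^j\Bigr)=\sum_j(X_+^jF)_s\,Y_j,\qquad
b_s(x-x_s)=Gg_s+\sum_{s<t\leq0}b_tX_{ts}.
\end{equation}
For $s>0$ let $W_s\subset W_0$ be the common kernel of $\lambda_1,\dots,\lambda_s$, and for $s<0$ let $W_s=W_0+\sum_{s<t\leq0}b_t\cA$. We complete the definition by the conventions $\lambda_s(b_t)=\delta_{st}$ for all $s$, and $\lambda_s(W_0)=0$ for $s\leq0$. This is a flag as soon as the $b_s$ are linearly independent and each $\lambda_s$, $s\geq1$, maps $W_{s-1}$ onto $\cA$.

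\begin{Rem}
Suppose that $X_\pm$ are diagonal, and write $\psi(n)=GY$. For $|n|\geq1$ the vector $Y$ is polynomial and satisfies $\sum_jx_s^jf_sY_j=0$ for $1\leq s<|n|$. For $|n|\leq0$ it is rational, with polar parts $g_s(x-x_s)^{-1}y_s$, $|n|\leq s\leq0$. In both cases the $k$th component of $GY$ has degree less than $n_k$. For $\cA=\Bbbk$, $G=I$ and $|n|\geq1$ this is the problem of~\cite{Dol-int}.
\end{Rem}

\begin{Prop}\label{prop:data}
Every flag for which $0$ is normal comes from interpolation data. If the maps $z\mapsto x_sz-zx_t$, $s\neq t$, are surjective on $\cA$, in particular for distinct nodes in a field, then $X_\pm$ can be taken diagonal.
\end{Prop}
\begin{proof}
Take $G=\Phi(0)$. For $s\geq1$ the quotient $W_0/W_{s-1}$ is a free $\cA$-module, so $\lambda_s$ extends linearly to $W_0$. The functional $w\mapsto\lambda_s(wx)-x_s\lambda_s(w)$ vanishes on $W_{s-1}$, hence has the form $\sum_{1\leq t<s}X_{st}\lambda_t$. With $f_s=\lambda_s(G)$ we get the first formula in~\eqref{eq:data}.

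For $s\leq0$ choose $b_s\in W_{s-1}$ with $\lambda_s(b_s)=1$. After subtracting an element of $W_0$ we have $b_s\in\cH(0)$. Then $b_s(x-x_s)$ lies in $W_s\cap x\cH(0)$. Since $W_0\cap x\cH(0)=G\cA^m$, we get the second formula.

Suppose that the off-diagonal entries have been removed for $1\leq t<s$. Replacing $\lambda_s$ by $\lambda_s+\sum_tz_t\lambda_t$ changes $X_{st}$ to $X_{st}-x_sz_t+z_tx_t$, which can be made zero. In the same way, by descending induction on $s\leq0$, replacing $b_s$ by $b_s+\sum_{t>s}b_tz_t$ changes $X_{ts}$ to $X_{ts}+x_tz_t-z_tx_s$.
\end{proof}

Given $n$, choose a sufficiently large even integer $K$. Let $v$ be the row formed by the vectors
\[
b_s\quad(-K<s\leq0),\qquad Ge_kx^j\quad(0\leq j<K),\quad k=m,\dots,1,
\]
and define the square matrix $\cM(n)$ of size $(m+1)K$ by applying to $v$ the functionals
\[
\lambda_s\quad(-K<s\leq|n|),\qquad c_{k,j}\quad(n_k\leq j<K),\quad k=m,\dots,1 .
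\]
Within each group the indices $s$ and $j$ increase. The entries of $\cM(n)$ are polynomials in the data. For example, for $s\geq1$,
\[
\lambda_s(Ge_kx^j)=(X_+^jF)_{sk},\qquad c_{l,i}(Ge_kx^j)=(G_{j-i})_{lk},
\]
where $G_d=0$ for $d<0$. Let $\epsilon$ be the unit column corresponding to the row $\lambda_{|n|}$.

\begin{Prop}\label{prop:qdet}
If $\cM(n)$ is invertible for some $n$ on each level, then the data define a flag. For such a flag, or any other flag given by data, $n$ is normal if and only if $\cM(n)$ is invertible. In this case $\psi(n)=v\cM(n)^{-1}\epsilon$, and in the notation of quasideterminants~\cite{GGRW}
\begin{equation}\label{eq:qdet}
r_k(n)=c_{k,n_k-1}(v)\,\cM(n)^{-1}\epsilon
=-\begin{vmatrix}\cM(n)&\epsilon\\ c_{k,n_k-1}(v)&\boxed{0}\end{vmatrix}.
\end{equation}
\end{Prop}
\begin{proof}
Let $\cM(n)$ be invertible. If $|n|\geq1$, then $v\cM(n)^{-1}\epsilon$ is an element of $W_{|n|-1}$ on which $\lambda_{|n|}$ equals $1$. If $|n|<0$, the vectors $b_t$, $|n|<t\leq0$, are independent, because their columns have non-zero entries only in the rows $c_{k,j}$. This proves the first claim.

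The entries of $v$ form a basis of $V=W_{-K}\cap x^K\cH(0)$, and $W_{-K}/V\cong\cH/x^K\cH(0)$. Consider the map
\[
W_{-K}\to\cA^{K+|n|}\oplus\cH/\cH(n),\qquad
w\mapsto\bigl((\lambda_s(w))_{-K<s\leq|n|},\;w\bmod\cH(n)\bigr).
\]
It acts on $V$ by the matrix $\cM(n)$ and induces the above isomorphism on the quotients. So it is bijective exactly when $\cM(n)$ is invertible. Its first component is onto with kernel $W_{|n|}$, so bijectivity is also equivalent to normality. The conditions defining $\psi(n)$ say that it is the preimage of $\epsilon$.
\end{proof}

For commutative $\cA$ put $\Delta(n)=\det\cM(n)$, so that $\Delta(0)=1$. Increasing $K$ by two adds a unitriangular diagonal block whose rows and columns come in adjacent pairs, so $\Delta(n)$ does not depend on $K$. The rows $\lambda_s$ with $s\leq0$ are unit rows. Deleting them with the corresponding columns, we see that $\Delta(n)$ involves only $G$ and the part of the flag between $W_0$ and $W_{|n|}$. Another choice of data for the same flag changes the remaining matrix by unitriangular operations, so $\Delta$ depends on the flag only. For normal $n$ Cramer's rule gives
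\begin{equation}\label{eq:Cramer}
r_k(n)=\varepsilon_k(n)\frac{\Delta(n-e_k)}{\Delta(n)},\qquad
\lambda_{|n|+1}(\varphi_k(n))=\varepsilon_k(n)\frac{\Delta(n+e_k)}{\Delta(n)},
\end{equation}
where $\varepsilon_k(n)=(-1)^{n_{k+1}+\dots+n_m}$.

\begin{Rem}
For $G=I$, diagonal $X_+$ and $n_1,\dots,n_m\geq0$ the rows $c_{k,j}$ are unit rows too. Then $\Delta(n)$ reduces, up to sign, to the determinant of~\cite{Dol-int} with entries $x_s^jf_{sk}$.
\end{Rem}

\section{Difference equations behind the interpolation problem}\label{sec:DE}
We indicate shifts by superscripts, so that $r_k^{(ij)}=r_k(n+e_i+e_j)$. For functions $r_1,\dots,r_m$ on $\ZZ^m$ with invertible values in $\cA$ put
\[
U_{ij}=\bigl(r_j^{(ij)}\bigr)^{-1}r_j^{(j)}\quad(i\neq j),\qquad
A_k=\bigl(r_k^{(k)}\bigr)^{-1}r_k,\qquad \Sigma=A_1+\dots+A_m .
\]

\begin{Def}
The \emph{non-commutative non-autonomous multidimensional Toda system} consists of the equations
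\begin{gather}
U_{ij}+U_{ji}=0,\qquad U_{ij}+U_{jk}+U_{ki}=0, \label{eq:NH}\\
\Sigma^{(j)}-\Sigma^{(i)}=x_{|n|+2}\,U_{ij}-U_{ij}\,x_{|n|+1}, \label{eq:NT}
\end{gather}
for distinct $i,j,k$. By a solution we always mean one with invertible values.
\end{Def}

Equations~\eqref{eq:NH} are the non-commutative Hirota system~\cite{Nimmo} in potential form. For $x_s=0$ equation~\eqref{eq:NT} gives the constraint of~\cite{Dol-NCHP}. If $\cA$ is a field and $r_k=\varepsilon_k(n)\tau(n-e_k)/\tau(n)$, then
\[
U_{ij}=-U_{ji}=\frac{\tau\,\tau^{(ij)}}{\tau^{(i)}\tau^{(j)}}\quad(i<j),\qquad \Sigma=\frac{S}{\tau^2},
\]
and \eqref{eq:NH}--\eqref{eq:NT} is equivalent to \eqref{eq:H}--\eqref{eq:T}.

\begin{Prop}\label{prop:direct}
For a perfect flag the vectors $\psi(n)$ satisfy the linear system
\begin{align}
\psi^{(j)}-\psi^{(i)}&=\psi^{(ij)}U_{ij},\qquad i\neq j, \label{eq:lin1}\\
\psi\,(x-x_{|n|})&=\psi^{(1)}A_1+\dots+\psi^{(m)}A_m, \label{eq:lin2}
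\end{align}
and their leading coefficients $r_k$ solve \eqref{eq:NH}--\eqref{eq:NT}.
\end{Prop}
\begin{proof}
Equation~\eqref{eq:lin2} follows from \eqref{eq:psi-phi} and \eqref{eq:phi-psi}. The difference $\psi^{(j)}-\psi^{(i)}$ lies in $W_{|n|+1}\cap\cH(n+e_i+e_j)=\psi^{(ij)}\cA$, and applying $c_{j,n_j}$ identifies the coefficient in~\eqref{eq:lin1}. Hence
\[
U_{ij}=\lambda_{|n|+2}\bigl(\psi^{(j)}-\psi^{(i)}\bigr),
\]
which implies~\eqref{eq:NH}. By~\eqref{eq:lin2} we have $\Sigma^{(i)}=\lambda_{|n|+2}\bigl(\psi^{(i)}(x-x_{|n|+1})\bigr)$. Therefore
\[
\Sigma^{(j)}-\Sigma^{(i)}=\lambda_{|n|+2}\bigl(\psi^{(ij)}U_{ij}(x-x_{|n|+1})\bigr)=x_{|n|+2}U_{ij}-U_{ij}x_{|n|+1}.\qedhere
\]
\end{proof}

\section{The general solution}\label{sec:general}
\subsection{The zero-curvature form of the equations}
We now start from an arbitrary solution $r_k$ of \eqref{eq:NH}--\eqref{eq:NT}. In terms of $\varphi_k=\psi^{(k)}(r_k^{(k)})^{-1}$ the linear system \eqref{eq:lin1}--\eqref{eq:lin2} reads
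\begin{equation}\label{eq:lin-phi}
\varphi_j^{(i)}=\varphi_j-\varphi_i\alpha_{ij}\quad(j\neq i),\qquad
\varphi_i\,r_i^{(i)}(x-x_{|n|+1})=\sum_k\varphi_k^{(i)}r_k^{(i)}.
\end{equation}
Equivalently, $\Phi^{(i)}=\Phi L_i$ for $\Phi=(\varphi_1,\dots,\varphi_m)$, where
\begin{equation}\label{eq:L}
L_i=\Bigl(I-\sum_{j\neq i}E_{ij}\alpha_{ij}\Bigr)\bigl(I+E_{ii}(x-\xi_i-1)\bigr)\Bigl(I-\sum_{j\neq i}E_{ji}\beta_{ji}\Bigr).
\end{equation}
Here $E_{ij}$ are the matrix units and
\[
\alpha_{ij}=r_i^{(i)}\bigl(r_j^{(j)}\bigr)^{-1},\qquad
\beta_{ji}=r_j^{(i)}\bigl(r_i^{(i)}\bigr)^{-1},\qquad
\xi_i=r_i^{(i)}x_{|n|+1}\bigl(r_i^{(i)}\bigr)^{-1}.
\]
The matrices $L_i$ are invertible over $\cA((x^{-1}))$, and the entries of $L_i^{\pm1}$ have degree at most one.

\begin{Prop}\label{prop:ZC}
For every solution of \eqref{eq:NH}--\eqref{eq:NT} we have $L_iL_j^{(i)}=L_jL_i^{(j)}$.
\end{Prop}
\begin{proof}
We first show that for $i\neq j$ and all $k$
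\begin{equation}\label{eq:rU}
r_k^{(ij)}U_{ij}=(1-\delta_{ik})r_k^{(j)}-(1-\delta_{jk})r_k^{(i)}.
\end{equation}
For $k=j$ this is the definition of $U_{ij}$, and for $k=i$ it is antisymmetry. For distinct $i,j,k$ we have $U_{jk}^{(i)}U_{ij}=U_{ij}^{(k)}U_{jk}$, since both sides equal $-(r_j^{(ijk)})^{-1}r_j^{(j)}$. Insert $U_{ij}=U_{ik}-U_{jk}$ on the left, and express $U_{ik}$, $U_{jk}$, $U_{jk}^{(i)}$ by $r_k$. We obtain $r_k^{(jk)}-r_k^{(ik)}=r_k^{(ijk)}U_{ij}^{(k)}$, which is \eqref{eq:rU} shifted by $e_k$.

Fix $n$ and $i\neq j$, and put $\Phi(n)=I$ and $\Phi(n+e_a)=L_a(n)$ for all $a$. This defines vectors $\psi^{(a)}$ and $\psi^{(ab)}$ which satisfy \eqref{eq:lin1} at $n$ and \eqref{eq:lin2} at the points $n+e_a$. By antisymmetry of $U$ we have $\psi^{(ab)}=\psi^{(ba)}$. Define $\psi^{(ijk)}$ by
\begin{equation}\label{eq:ijk}
\psi^{(jk)}-\psi^{(ij)}=\psi^{(ijk)}U_{ik}^{(j)}\quad(k\neq i),\qquad
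\psi^{(ik)}-\psi^{(ij)}=\psi^{(ijk)}U_{jk}^{(i)}\quad(k\neq j).
\end{equation}
For $k\neq i,j$ the two definitions agree. Indeed, they give for $\psi^{(ijk)}(r_k^{(ijk)})^{-1}r_k^{(k)}$ the values
\[
\psi^{(k)}-\psi^{(j)}-\psi^{(ij)}U_{jk}\qquad\text{and}\qquad\psi^{(k)}-\psi^{(i)}-\psi^{(ij)}U_{ik},
\]
whose difference is $-\psi^{(ij)}(U_{ij}+U_{jk}+U_{ki})=0$.

Subtract \eqref{eq:lin2} at $n+e_i$ from \eqref{eq:lin2} at $n+e_j$, and then subtract \eqref{eq:NT} multiplied on the left by $\psi^{(ij)}$. Using \eqref{eq:ijk} and \eqref{eq:rU} we get
\begin{align*}
\psi^{(ij)}(x-x_{|n|+2})U_{ij}
&=\sum_k\Bigl[\bigl(\psi^{(jk)}-\psi^{(ij)}\bigr)A_k^{(j)}-\bigl(\psi^{(ik)}-\psi^{(ij)}\bigr)A_k^{(i)}\Bigr]\\
&=\sum_k\psi^{(ijk)}\bigl(r_k^{(ijk)}\bigr)^{-1}\Bigl[(1-\delta_{ik})r_k^{(j)}-(1-\delta_{jk})r_k^{(i)}\Bigr]\\
&=\sum_k\psi^{(ijk)}A_k^{(ij)}U_{ij}.
\end{align*}
Thus \eqref{eq:lin2} holds at $n+e_i+e_j$. Together with \eqref{eq:ijk} this says that the matrix with columns $\psi^{(ijk)}(r_k^{(ijk)})^{-1}$ equals both $\Phi^{(i)}L_j^{(i)}$ and $\Phi^{(j)}L_i^{(j)}$.
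\end{proof}

\subsection{Reconstruction of the interpolation data}
The next proof is a formal version of the classical construction of minimal solutions of recurrences by continued fractions.

\begin{Prop}\label{prop:formal}
The system $\Phi^{(i)}=\Phi L_i$ has a solution with $\Phi(n)\in x^n\Gamma$ for all $n$. It is unique up to left multiplication by an element of $\Gamma_0$.
\end{Prop}
\begin{proof}
Fix $k$; we construct the $k$th row $y$. Write $y=(u,w)$, where $u$ is the $k$th entry and $w$ is the row of the other entries. Along a line $n+te_k$, $t\in\ZZ$, the equation $y'=yL_k$ for the value at the next point has the form
\[
u'=u(x+\theta)-w\beta,\qquad w'=w-u\alpha,
\]
where the scalar $\theta$, the row $\alpha$ and the column $\beta$ depend on $t$ but not on $x$. Put $\cO=\cA[[x^{-1}]]$. The map
\[
z\mapsto z'=(x+\theta-z\beta)^{-1}(z-\alpha)
\]
sends rows $z\in\cO^{m-1}$ into $x^{-1}\cO^{m-1}$, and it turns a congruence modulo $x^{-p}$ into a congruence modulo $x^{-p-1}$. Starting from $z=0$ at $t=t_0$ and letting $t_0\to-\infty$, we obtain an orbit $z(n+te_k)\in x^{-1}\cO^{m-1}$ defined on the whole line. For any solution $y$ on the line, direct substitution gives
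\[
w'-u'z'=(w-uz)(I+\beta z'),
\]
so the degree of $w-uz$ is constant. Call $y$ \emph{decaying} if its degree tends to $-\infty$ as $t\to-\infty$. A decaying solution must have $w=uz$. Conversely, if $w=uz$, then $u'\in ux(1+x^{-1}\cO)$ and $y$ is decaying.

By Proposition~\ref{prop:ZC} the row $y(0)=(1,z(0))$ extends to a solution on $\ZZ^m$. Its values on any line parallel to $e_k$ are obtained from those on the line through $0$ by a fixed number of factors $L_j^{\pm1}$. So it decays on every such line, and $y(n)=u(n)(1,z(n))$ everywhere. For $j\neq k$ the first equation in~\eqref{eq:lin-phi} gives $u^{(j)}=u(1-z_j\alpha_{jk})$. Hence $u(n)\in x^{n_k}(1+x^{-1}\cO)$, as required. Any row with this asymptotic form is decaying, so it is determined by $u(0)\in1+x^{-1}\cO$.
\end{proof}

The group $\Gamma$ acts on flags by $W_s\mapsto hW_s$, $\lambda_s\mapsto\lambda_s\circ h^{-1}$. Its subgroup $\Gamma_0$ preserves normality and the functions $r_k$.

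\begin{Th}\label{th:general}
For any ring $\cA$ and any nodes, the leading coefficients define a bijection between the $\Gamma_0$-orbits of perfect flags and the solutions of \eqref{eq:NH}--\eqref{eq:NT} on $\ZZ^m$. The solutions are exactly the functions~\eqref{eq:qdet} built from interpolation data for which all the matrices $\cM(n)$ are invertible.
\end{Th}
\begin{proof}
Given a solution, take $\Phi(n)$ from Proposition~\ref{prop:formal}. Put $W(n)=\Phi(n)\cA[x]^m$ and
\begin{equation}\label{eq:lambda}
\lambda^n\Bigl(\Phi(n)\sum_jY_jx^j\Bigr)=\sum_jx_{|n|+1}^j\,\rho\,Y_j,\qquad
\rho=\bigl((r_1^{(1)})^{-1},\dots,(r_m^{(m)})^{-1}\bigr).
\end{equation}
Then $\lambda^n(wx)=x_{|n|+1}\lambda^n(w)$. By~\eqref{eq:L} the module $W(n+e_i)$ is generated by $\varphi_i(x-\xi_i)$ and $\varphi_j-\varphi_i\alpha_{ij}$, $j\neq i$, and $\lambda^n$ annihilates these vectors. Division by $x-\xi_i$ shows that $W(n)=W(n+e_i)+\varphi_i\cA$. Since $\lambda^n(\varphi_i)$ is invertible, $\lambda^n$ is onto and its kernel is $W(n+e_i)$.

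In particular $W(n+e_i)$ does not depend on $i$. Any two points on one level are joined by steps $e_i-e_j$, so $W(n)=W_{|n|}$ depends on the level only. If $n+e_i=\bar n+e_j$, then the second equation in~\eqref{eq:lin-phi} gives
\[
\varphi_i(n)r_i(n+e_i)=\varphi_j(\bar n)r_j(\bar n+e_j).
\]
The functionals $\lambda^n$ and $\lambda^{\bar n}$ have the same kernel and both equal $1$ on this vector. Hence $\lambda^n=\lambda_{|n|+1}$ also depends on the level only, and we have a flag.

This flag is perfect, because $\Phi(n)\in x^n\Gamma$ implies $\cH=W(n)\oplus\cH(n)$. By \eqref{eq:phi-psi} and \eqref{eq:lambda} its leading coefficients are the given $r_k$.

Conversely, a perfect flag gives a solution by Proposition~\ref{prop:direct}. Its matrices $\Phi(n)$ satisfy $\Phi^{(i)}=\Phi L_i$, and they determine the flag by~\eqref{eq:lambda}. So Proposition~\ref{prop:formal} gives uniqueness up to $\Gamma_0$. The last statement follows from Propositions~\ref{prop:data} and~\ref{prop:qdet}.
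\end{proof}

\begin{Cor}\label{cor:det}
Every nowhere vanishing solution of \eqref{eq:H}--\eqref{eq:T} has the form $\tau(n)=\tau(0)\Delta(n)$. Conversely, for arbitrary data over any commutative ring, $\Delta$ satisfies the polynomial form of the system.
\end{Cor}
\begin{proof}
The first claim follows from Theorem~\ref{th:general} and \eqref{eq:Cramer}. Applied to the solution~\eqref{eq:seed}, it shows that no $\Delta(n)$ is the zero polynomial in the data. Thus data with indeterminate entries define a perfect flag over a field of rational functions. By Proposition~\ref{prop:direct} the equations hold for these data, so they are polynomial identities over $\ZZ$.
\end{proof}

For pairwise distinct nodes in a field let $\sigma_s$, $s\in\ZZ$, exchange $x_s$ with $x_{s+1}$ and act on $\tau$ by
\[
(\sigma_s\tau)(n)=\begin{cases}\tau(n),&|n|<s,\\ \tilde\tau(n)=S(n)/\bigl((x_{s+1}-x_s)\tau(n)\bigr),&|n|=s,\\ -\tau(n),&|n|>s.\end{cases}
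\]
\begin{Cor}\label{cor:Weyl}
The map $\sigma_s$ sends nowhere vanishing solutions to solutions of the polynomial form of the system. Whenever the compositions are defined, $\sigma_s^2=(\sigma_s\sigma_{s+1})^3=1$, and $\sigma_s\sigma_t=\sigma_t\sigma_s$ for $t>s+1$.
\end{Cor}
\begin{proof}
After a translation of the origin all the indices involved are positive. Write $\tau=\tau(0)\Delta$ with diagonal $X_+$, and exchange $(x_s,f_s)$ with $(x_{s+1},f_{s+1})$. This does not change $\Delta$ below level $s$, and changes its sign above level $s$. On level $s$, by Cramer's rule, it multiplies $\Delta(n)$ by $\lambda_{s+1}(\psi(n))$. Applying $\lambda_{s+1}$ to~\eqref{eq:lin2} gives $(x_{s+1}-x_s)\lambda_{s+1}(\psi(n))=S(n)/\tau(n)^2$. Thus $\sigma_s$ is a transposition of the data, and both claims follow.
\end{proof}

\section{The initial value problem and the Laurent property}\label{sec:IVP}
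\subsection{Free initial values}
From now on until Section~\ref{sec:2D} all rings are commutative. The initial values will be placed along $m+2$ rays.

Define the \emph{vertical path} by $\pi(0)=0$ and $\pi(s)-\pi(s-1)=e_i$, where $i\equiv s\pmod m$, $s\in\ZZ$. For each $k$ let $j_1,j_2,\dots$ run periodically through the indices different from $k$ in increasing order, and put
\[
\mu_k(N)=e_{j_1}+\dots+e_{j_N}-Ne_k,\qquad N\geq0 .
\]
The $k$th \emph{horizontal path} alternates between levels $0$ and $1$. It goes from $\mu_k(N-1)$ through $\mu_k(N-1)+e_{j_N}=\mu_k(N)+e_k$ to $\mu_k(N)$. Let $\cP$ be the set of vertices of all these paths. It is contained in the \emph{initial set}
\begin{align*}
\cI=\{0\}&\cup\{\pi(s)+e_l : s\geq0\}\cup\{\pi(s)-e_l : s\leq0\}\\
&\cup\{\mu_k(N) : N\geq1\}\cup\{\mu_k(N)+e_l : N\geq1,\ l\neq k\},
\end{align*}
where $k,l$ range over $1,\dots,m$. With independent variables $x_s$ and $t_n$ put
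\[
R=\ZZ\bigl[\,x_s\ (s\in\ZZ),\ \ t_n\ (n\in\cI),\ \ t_n^{-1}\ (n\in\cP)\,\bigr].
\]

\begin{Th}\label{th:Laurent}
There are non-zero elements $T(n)\in R$, $n\in\ZZ^m$, which solve \eqref{eq:H}--\eqref{eq:T} and satisfy $T(n)=t_n$ for $n\in\cI$. Every nowhere vanishing solution $\tau$, over any field and with any nodes, is obtained from $T$ by substituting the nodes and the values $t_n=\tau(n)$.
\end{Th}

Thus the values on $\cI$ are free and determine the solution. Only the values on $\cP$ occur in denominators, and differences of nodes do not occur there at all.

For the proof we need to know how $\Delta$ depends on $G$. Call $\delta(n)=\max_kn_k-\min_kn_k$ the \emph{spread} of $n$.

\begin{Lem}\label{lem:h}
Replace $G$ by $hG$, where $h=I+Cx^{-d}+O(x^{-d-1})$ and $d\geq1$, keeping the other data. If $h$ is diagonal or $\delta(n)\leq d$, then $\Delta(n)$ does not change. If $\delta(n)=d+1$ and the minimal coordinate $n_k$ is unique, then $\Delta(n)$ increases by
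\begin{equation}\label{eq:variation}
\sum_{l\,:\;n_l-n_k=d+1}\pm\,C_{kl}\,\Delta(n+e_k-e_l),
\end{equation}
with signs depending only on $n$ and $l$.
\end{Lem}
\begin{proof}
The row $v$ is replaced by $hv$, and the rows $\lambda_s$ of $\cM(n)$ do not change. The row $c_{a,j}$ increases by $\sum_lC_{al}c_{l,j+d}$ and by multiples of rows with a still larger second index. In the first two cases each added row is either zero or a row of $\cM(n)$, so the operation is unitriangular. In the last case the only exceptions are the rows $c_{l,n_l-1}$ with $n_l-n_k=d+1$, which are added to $c_{k,n_k}$. The row $c_{k,n_k}$ itself is added to no other row. Replacing it by $c_{l,n_l-1}$ gives $\cM(n+e_k-e_l)$ up to the order of rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Laurent}]
We construct data over $R$ such that $t_0\Delta(n)=t_n$ on $\cI$, and we put $T=t_0\Delta$. By Corollary~\ref{cor:det} this $T$ satisfies the polynomial form of the system.

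I. \emph{Levels $0$ and $1$.} Here $\Delta$ depends only on $G$, $x_1$ and $f_1$. By~\eqref{eq:Cramer} we have $\Delta(e_l)=f_{1l}$, which fixes $f_1$.

The remaining points of $\cI$ on these levels, apart from $0$, have the form $n=\mu_k(N)$ or $n=\mu_k(N)+e_l$, with $N\geq1$ and $l\neq k$. In the first case put $l=j_N$. We say that $n$ has \emph{type} $(k,l)$ and \emph{depth} $d(n)=n_l-n_k-1$. The coordinate $n_k$ is the unique minimal one and $n_l$ is a maximal one, so $\delta(n)=d(n)+1$. The point $n^*=n+e_k-e_l$ equals $\mu_k(N-1)$ or $\mu_k(N)+e_k$. It belongs to $\cP$, and $\delta(n^*)\leq d(n)$.

For fixed $k$ order these points by $\mu_k(N)\prec\mu_k(N)+e_l\prec\mu_k(N+1)$. Let $d_l(N)$ be the $l$th coordinate of $\mu_k(N)$ increased by $N$. For $N\geq1$ this is the depth of $\mu_k(N)+e_l$. We have $d_l(0)=0$, and $d_l(N)-d_l(N-1)$ equals $1$ if $j_N\neq l$ and $2$ if $j_N=l$. In the latter case the skipped value is the depth of $\mu_k(N)$. Hence the depth is an increasing bijection from the points of type $(k,l)$ onto the positive integers.

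Suppose that $n$, of type $(k,l)$, has another maximal coordinate $n_{l'}$. Then $d(n)=d_{l'}(N)-1$. The point of type $(k,l')$ with this depth is therefore $\mu_k(N)$ or an earlier one, and it differs from $n$. So it precedes $n$.

Consequently, for fixed $d$, the expressions~\eqref{eq:variation} for the $m(m-1)$ points of depth $d$ form a triangular linear system in the off-diagonal entries of $C$. Its diagonal coefficients are $\pm\Delta(n^*)$.

Start from $G=I$ and multiply it on the left by $I+C_dx^{-d}$ for $d=1,2,\dots$. At step $d$ the values $\Delta(n^*)=t_{n^*}/t_0$ are already correct, and they are units of $R$. So we can choose $C_d$ over $R$ to give the correct values at all points of depth $d$. By Lemma~\ref{lem:h} the values fixed earlier do not change. The product converges in $\Gamma$ and defines $G$.

II. \emph{The other levels.} Suppose that the flag has been constructed from $W_0$ to $W_s$, $s\geq1$, with the correct values of $\Delta$. Then $\Delta(\pi(s))$ is a unit, so $\pi(s)$ is normal. Define $\lambda_{s+1}$ by the first formula in~\eqref{eq:lambda}, with $n=\pi(s)$ and
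\[
\rho_l=\varepsilon_l(\pi(s))\,t_{\pi(s)+e_l}/t_{\pi(s)} .
\]
One of the $\rho_l$ is a unit, so $\lambda_{s+1}$ is onto, and we put $W_{s+1}=\ker\lambda_{s+1}$. By~\eqref{eq:Cramer} the values $\Delta(\pi(s)+e_l)$ are correct.

Suppose next that the flag has been constructed from $W_0$ to $W_s$, $s\leq0$. Put
\[
\psi=\sum_l\varphi_l(\pi(s))\,r_l\,(x-x_s)^{-1},\qquad r_l=\varepsilon_l(\pi(s))\,t_{\pi(s)-e_l}/t_{\pi(s)} .
\]
This vector lies in $\cH(\pi(s))$ and has leading coefficients $r_l$, one of which is a unit. Hence $W_{s-1}=W_s\oplus\psi R$ extends the flag, with $\lambda_s$ the coefficient of $\psi$. By~\eqref{eq:Cramer} the values $\Delta(\pi(s)-e_l)$ are correct. Proposition~\ref{prop:data} then provides data over $R$.

III. \emph{Uniqueness.} Let $\tau$ be a nowhere vanishing solution over a field. Corollary~\ref{cor:det} gives one set of data for it. Substituting its nodes and initial values into the data constructed above gives a second set. The two determinants agree on $\cI$, and both sets define flags, since $\Delta(\pi(s))\neq0$.

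The rows $f_1$ coincide, and the two series are related by $G'=hG$ with $h\in\Gamma$. Acting by $\Gamma_0$, which does not change $\Delta$, we may assume that the diagonal entries of $h$ equal $1$. If $h\neq I$, its first non-zero coefficient $C$ is a non-zero solution of the homogeneous triangular system of part~I. This is impossible, so $G'=G$.

By \eqref{eq:psi-phi} and \eqref{eq:Cramer}, each extension of the flag in part~II is forced by the values of $\Delta$ on $\cI$. Hence the flags coincide, and $\tau$ is the specialization of $T$. Applying this to~\eqref{eq:seed} shows that no $T(n)$ is zero, even for $x_s=0$.
\end{proof}

\begin{Cor}
The autonomous system, consisting of \eqref{eq:H} and $S=\tau^2$, has the Laurent property. Its free initial set is obtained from $\cI$ by removing the points $2\pi(s)-\pi(s-1)$ for $s\geq1$ and $2\pi(s)-\pi(s+1)$ for $s\leq0$.
\end{Cor}
\begin{proof}
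Put $x_s=0$. By~\eqref{eq:T} we have $S(n)\,t_{\pi(s)}^2=S(\pi(s))\,T(n)^2$ for $|n|=s$. It is therefore necessary and sufficient to impose $S(\pi(s))=t_{\pi(s)}^2$ for all $s$. This equation is linear in the corresponding removed variable, with the unit coefficient $t_{\pi(s-1)}$ or $t_{\pi(s+1)}$. Its other terms involve only retained variables and variables on levels closer to $0$ and $1$. The removed points are not in $\cP$, because the vertical path turns at every step. So they can be eliminated one after another without creating new denominators.
\end{proof}

\subsection{Growth of degrees}
Polynomial growth of degrees is the criterion of integrability known as vanishing of the algebraic entropy~\cite{BV}.

\begin{Prop}\label{prop:degree}
The element $T(n)$ is a quotient of a polynomial by a monomial, both of degree at most $C_m(1+n_1^2+\dots+n_m^2)$ in the variables $t$, where $C_m$ depends only on $m$.
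\end{Prop}
\begin{proof}
We work with the perfect flag of $T$ over the fraction field of $R$. Call a family of elements of $R$ \emph{bounded} if their numerators and monomial denominators have bounded degree in $t$.

I. We show that the coefficients
\[
\alpha_{ij}(p)=\pm\frac{T(p+e_j)}{T(p+e_i)},\qquad \beta_{ji}(p)=\pm\frac{T(p+e_i-e_j)}{T(p)}
\]
of $L_i(p)$ are bounded on the edges $(p,p+e_i)$ of our paths. Finitely many edges near the origin can be ignored. Put $D_p(i,j)=T(p+e_i-e_j)$. For distinct $a,i,j$ equation~\eqref{eq:H} gives
\begin{equation}\label{eq:D}
D_{p+e_a}(i,j)\,T(p)=\pm T(p+e_a)D_p(i,j)\pm T(p+e_i)D_p(a,j).
\end{equation}

On the upper half of the vertical path the $T(p+e_i)$ are initial variables, and so is $D_p(i,j)$ if the last step was $e_j$. Otherwise \eqref{eq:D} reduces $D_p(i,j)$ to the preceding vertex, provided that $e_i$ has not been used since the last step $e_j$. By the cyclic order of steps this condition holds when $e_i$ is the next step, and it is inherited by both terms on the right. So fewer than $m$ reductions suffice. The lower half is treated by the symmetry $n\mapsto-n$ of~\eqref{eq:H}.

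On a horizontal path let $p=\mu_k(N)$ and $p'=\mu_k(N+1)=p+e_a-e_k$. The two edges between them involve initial variables and the $D_p(a,j)$. Equation~\eqref{eq:D} with $j=k$ shows that all $D_p(i,k)$ are bounded, since $D_{p+e_a}(i,k)=T(p'+e_i)$ and $D_p(a,k)=T(p')$. Now let $i,j,k$ be distinct. If $a=j$, then $D_{p'}(i,j)=D_p(i,k)$. If $a\neq i,j$, apply \eqref{eq:D} to both edges ending at $p+e_a=p'+e_k$. This expresses $D_{p'}(i,j)$ through $D_p(i,j)$ and $D_{p'}(k,j)=D_p(a,j)$, and we conclude as before. All divisions are by values on $\cP$.

II. For $p\in\cP$ write $\Phi(p)=G\Lambda(p)$, where $\Lambda(p)$ is the product of the matrices $L_i^{\pm1}$ along the path from $0$ to $p$. By part~I, for a path of length $O(N)$ the coefficients of $\Lambda(p)^{\pm1}$ have a common denominator and numerators of degree $O(N)$. The factors $(x-x_s)^{-1}$ contain no variables $t$.

Let $N=1+\max_k\max(n_k,-n_k)$, and let $G'$ be the matrix whose $k$th row is the $k$th row of $x^{-2N}\Lambda(\mu_k(2N))^{-1}$. Since $\Lambda(p)^{-1}\in\Gamma x^{-p}G$, we have
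\[
G'=\bigl(I+O(x^{-2N-1})\bigr)h_0G\qquad\text{with } h_0\in\Gamma_0 .
\]
Put $s=|n|$ and $p=\pi(s)$, so that $\delta(p)\leq1$ and $\delta(n)\leq2N$. By Lemma~\ref{lem:h} we may replace $G$ by $G'$ without changing $\Delta(n)$ or $\Delta(p)$. The columns of $\Phi'=G'\Lambda(p)\in x^p\Gamma$ generate the new module $W_s$.

Since $\delta(p)\leq1$, the vectors $\Phi'e_kx^j$, $0\leq j<K-p_k$, form a basis of $W_s\cap x^K\cH(0)$. This is the kernel of the rows $\lambda$ common to $\cM(n)$ and $\cM(p)$. Therefore
\[
\frac{\Delta(n)}{\Delta(p)}=\pm\det\bigl(c_{l,i}(\Phi'e_kx^j)\bigr)_{n_l\leq i<K,\ 0\leq j<K-p_k},
\]
because for $n=p$ the matrix on the right is unitriangular up to the order of rows and columns. We can take $K=O(N)$. The determinant then has size $O(N)$, and its entries have a common denominator and numerators of degree $O(N)$. As $t_0\Delta(p)=t_p$, the degree of $T(n)$ is $O(N^2)$.
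\end{proof}

\section{The two-dimensional subcase}\label{sec:2D}
Let $m=2$, and let $\cA$ be arbitrary again. Put
\[
\kappa=r_1r_2^{-1},\qquad A=\bigl(\kappa^{(1)}\bigr)^{-1}\kappa,\qquad
B=r_2^{(1)}\bigl(r_2^{(2)}\bigr)^{-1},\qquad \xi=r_2\,x_{|n|}\,r_2^{-1}.
\]

\begin{Prop}
Every solution of \eqref{eq:NH}--\eqref{eq:NT} gives a solution of
\begin{gather*}
B(n)A(n+e_2)=A(n)B(n-e_1),\qquad \xi(n+e_1)B(n)=B(n)\xi(n+e_2),\\
\xi(n)+A(n)+B(n-e_1-e_2)=\xi(n-e_1)+A(n-e_1)+B(n-e_1).
\end{gather*}
\end{Prop}
\begin{proof}
The equation $U_{12}=-U_{21}$ is equivalent to $B=-(\kappa^{(1)})^{-1}\kappa^{(12)}$, which gives the first relation. The second follows from the definitions. Multiply \eqref{eq:NT} by $r_2^{(12)}$ on the left and by $(r_2^{(2)})^{-1}$ on the right. We obtain
\[
A^{(2)}+B^{(2)}-\bigl(B^{(1)}\bigr)^{-1}A^{(1)}B-B=\xi^{(12)}-\xi^{(2)}.
\]
By the first relation $(B^{(1)})^{-1}A^{(1)}B=A^{(12)}$, and a shift of $n$ finishes the proof.
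\end{proof}

For central nodes $\xi(n)=x_{|n|}$, and in the commutative case we recover the non-autonomous discrete-time Toda lattice~\cite{SZ,KM} in the form given in~\cite{Dol-int}. For non-central nodes the shift $\xi$ becomes a field, which moves within one conjugacy class along each level.

\begin{Rem}
For $m=2$ the set $\cI$ consists of the two complete levels $|n|=0,1$ and two adjacent points on every other level. Theorem~\ref{th:Laurent} then solves a Goursat problem with data along the two diagonals of the lattice.
\end{Rem}

\section{Conclusion and open problems}
We have shown that the non-autonomous multidimensional Toda system, commutative or not, is equivalent to a two-sided multiple interpolation problem. The determinants of~\cite{Dol-int} correspond to the trivial series at infinity. Adding an arbitrary series and the poles gives all solutions with invertible values. The equivalence also yields free initial values, the Laurent property and the quadratic bound on degrees.

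Some questions remain open. We have not classified the solutions of the polynomial form of the system which have zeros, although Corollary~\ref{cor:det} provides many of them. We do not know whether the Laurent polynomials $T(n)$ are irreducible, or whether Theorem~\ref{th:Laurent} comes from a generalized cluster structure. Finally, non-central nodes allow one to impose Weyl commutation relations between the nodes and the interpolated values, which may lead to a quantum version of the system.

\begin{thebibliography}{99}

\bibitem{ADMV}
A. I. Aptekarev, M. Derevyagin, H. Miki, W. Van Assche, \emph{Multidimensional Toda lattices: continuous and discrete time}, SIGMA \textbf{12} (2016) 054.

\bibitem{BL}
B. Beckermann, G. Labahn, \emph{Fraction-free computation of matrix rational interpolants and matrix GCDs}, SIAM J. Matrix Anal. Appl. \textbf{22} (2000) 114--144.

\bibitem{BV}
M. P. Bellon, C.-M. Viallet, \emph{Algebraic entropy}, Comm. Math. Phys. \textbf{204} (1999) 425--437.

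\bibitem{Dol-int}
A. Doliwa, \emph{Non-autonomous multidimensional Toda system and multiple interpolation problem}, arXiv:2206.12502.

\bibitem{Dol-NCHP}
A. Doliwa, \emph{Non-commutative Hermite--Pad\'e approximation and integrability}, arXiv:2202.00782.

\bibitem{Dol-MOP}
A. Doliwa, \emph{Determinantal approach to multiple orthogonal polynomials, and the corresponding integrable equations}, arXiv:2312.15509.

\bibitem{Dol-NCMOP}
A. Doliwa, \emph{Non-commutative multiple bi-orthogonal polynomials: formal approach and integrability}, arXiv:2510.02207.

\bibitem{DS}
A. Doliwa, A. Siemaszko, \emph{Hermite--Pad\'e approximation and integrability}, arXiv:2201.06829.

\bibitem{FZ}
S. Fomin, A. Zelevinsky, \emph{The Laurent phenomenon}, Adv. Appl. Math. \textbf{28} (2002) 119--144.

\bibitem{GGRW}
I. Gelfand, S. Gelfand, V. Retakh, R. L. Wilson, \emph{Quasideterminants}, Adv. Math. \textbf{193} (2005) 56--141.

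\bibitem{Hirota}
R. Hirota, \emph{Discrete analogue of a generalized Toda equation}, J. Phys. Soc. Japan \textbf{50} (1981) 3785--3791.

\bibitem{KMNOY}
K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta, Y. Yamada, \emph{Determinant formulas for the Toda and discrete Toda equations}, arXiv:solv-int/9908007.

\bibitem{KMO}
K. Kajiwara, M. Mazzocco, Y. Ohta, \emph{A remark on the Hankel determinant formula for solutions of the Toda equation}, arXiv:nlin/0701029.

\bibitem{KM}
K. Kajiwara, A. Mukaihira, \emph{Soliton solutions for the non-autonomous discrete-time Toda lattice equation}, arXiv:nlin/0412050.

\bibitem{KMT}
M. Kanki, J. Mada, T. Tokihiro, \emph{Integrability criterion in terms of coprime property for the discrete Toda equation}, arXiv:1412.1167.

\bibitem{Mahler}
K. Mahler, \emph{Perfect systems}, Compositio Math. \textbf{19} (1968) 95--166.

\bibitem{Mase}
T. Mase, \emph{Investigation into the role of the Laurent property in integrability}, arXiv:1505.01722.

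\bibitem{Nimmo}
J. J. C. Nimmo, \emph{On a non-Abelian Hirota--Miwa equation}, J. Phys. A: Math. Gen. \textbf{39} (2006) 5053--5065.

\bibitem{Paszkowski}
S. Paszkowski, \emph{Recurrence relations in Pad\'e--Hermite approximation}, J. Comput. Appl. Math. \textbf{19} (1987) 99--107.

\bibitem{Sato}
M. Sato, \emph{Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, RIMS K\^oky\^uroku \textbf{439} (1981) 30--46.

\bibitem{SZ}
V. Spiridonov, A. Zhedanov, \emph{Discrete Darboux transformations, the discrete-time Toda lattice, and the Askey--Wilson polynomials}, Methods Appl. Anal. \textbf{2} (1995) 369--398.

\end{thebibliography}

\end{document}
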